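\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

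\title{Sudden freezing of colourings of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that, for every $q \ge 3$, the random graph process freezes discontinuously just before it ceases to be $q$-colourable.
  With probability arbitrarily close to one, its last $q$-colourable graph has a set of $\Omega(n)$ vertices that is monochromatic in every proper $q$-colouring, and the next graph has $\Omega(n)$ critical edges.
  Polylogarithmically many steps earlier, no two vertices are forced to share a colour.
  This establishes the discontinuity that Culberson and Gent found experimentally in 2001, including the collapse of the graph by linearly many vertices upon the arrival of a single edge.

  The discontinuity extends to homomorphisms into every connected nonbipartite graph, unless the process is stopped by a short odd cycle. It fails for bipartite graphs.
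\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $q \ge 3$ be an integer.
Two vertices of a $q$-colourable graph form a \emph{frozen pair} if they have the same colour in every proper $q$-colouring.
This defines an equivalence relation on the vertex set, whose classes (singletons included) are the \emph{frozen classes}.
An edge of a graph that is not $q$-colourable is \emph{critical} if its deletion makes the graph $q$-colourable.
Let $e_1, e_2, \dotsc$ be a uniformly random ordering of the edges of $K_n$, let $G_m$ be the graph on $[n] \coloneqq \{1,\dotsc,n\}$ with edges $e_1, \dotsc, e_m$, and let $\tau$ be the least $m$ for which $G_m$ is not $q$-colourable.

Frozen pairs are the counterpart of the \emph{backbone} of a Boolean formula, whose continuity at the satisfiability threshold was proposed by Monasson, Zecchina, Kirkpatrick, Selman, and Troyansky~\cite{MZKST} as a way of classifying random constraint satisfaction problems.
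In 2001, Culberson and Gent~\cite{CulGen} studied by computer how frozen pairs develop as random edges arrive.
They reported that, for $q=3$, freezing is sudden: the graph obtained by contracting the frozen classes typically shrinks by $28\%$ because of one edge.
Their data, and later experiments~\cite{BoePer,IBP}, suggest that the proportion of frozen pairs has a jump in the limit $n \to \infty$.
As far as we know, this has not been proved for any $q$.

The difficulty is that the process has no evident need of many frozen pairs.
It ends when a frozen pair is selected as an edge and it runs for $\Theta(n)$ steps, so $O(n)$ frozen pairs could be enough to end it.
If there ever are $\Omega(n^2)$ of them, then only a bounded number of steps remain.
The jump thus has to be detected inside a window of bounded length.
The position of that window fluctuates by $\Omega(\sqrt{n})$, see~\cite{Wil}, and for $q=3$ it is not known even asymptotically.

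We prove that the jump occurs for every $q \ge 3$, by an argument that needs no precise information about the value of $\tau$.
Here is the qualitative form of our result; explicit probability bounds are given in Section~\ref{sec:hitting}.

\begin{thm}
  \label{thm:main}
  For every integer $q \ge 3$ and every $\eps > 0$, there is a $\delta > 0$ such that, for all sufficiently large $n$, the following hold with probability at least $1-\eps$:
  \begin{enumerate}[label=(\roman*)]
  \item
    The graph $G_{\tau-1}$ has a frozen class with at least $\delta n$ vertices.
  \item
    For some $m$ with $\tau - 1/\delta \le m < \tau$, the graph $G_m$ has at least $\delta n$ fewer frozen classes than $G_{m-1}$.
  \item
    The graph $G_\tau$ has at least $\delta n$ critical edges.
  \end{enumerate}
\end{thm}

Part (ii) is the collapse observed in~\cite{CulGen}.
Part (iii) says that the subgraphs of $G_\tau$ that are not $q$-colourable have linearly many edges in common.
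We do not determine the size of the jump, nor whether $\delta$ can be chosen independently of $\eps$.

\subsection{Frozen development}

Our second theorem shows how little is frozen shortly before time $\tau$.
We write `whp' for `with probability tending to one as $n \to \infty$'.

\begin{thm}
  \label{thm:before}
  For every integer $q \ge 3$, there is a $C$ such that the following hold for all integers $j = j(n) \le n/10$:
  \begin{enumerate}[label=(\roman*)]
  \item
    If $j \to \infty$, then whp only $o(n)$ vertices of $G_{\tau-j}$ belong to frozen pairs.
  \item
    If $j \ge (\log n)^C$, then whp $G_{\tau-j}$ has no frozen pairs.
  \end{enumerate}
\end{thm}

To follow the frozen pairs beyond time $\tau$, one skips the edges that would destroy colourability.
Let $\tilde G_0 \coloneqq G_0$, and let $\tilde G_m$ be $\tilde G_{m-1} + e_m$ if this graph is $q$-colourable and $\tilde G_{m-1}$ otherwise.
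Achlioptas and Friedgut~\cite{AchFri} proved that there is a sequence $m_q = m_q(n) = \Theta(n)$ such that $\tau/m_q \to 1$ in probability.
The two theorems above imply that the density of frozen pairs is discontinuous at this threshold.

\begin{cor}
  \label{cor:development}
  For every integer $q \ge 3$, there is an $\eta > 0$ such that the following holds for every fixed $\gamma > 0$.
  If $m \le (1-\gamma)m_q$, then whp $\tilde G_m$ has no frozen pairs.
  If $m \ge (1+\gamma)m_q$ and $n$ is sufficiently large, then the expected number of frozen pairs of $\tilde G_m$ is at least $\eta n^2$.
\end{cor}

\subsection{Graph homomorphisms}

An \emph{$H$-colouring} of a graph $G$ is a map $V(G) \to V(H)$ that sends edges to edges.
A pair $e$ of vertices is \emph{forbidden} in $G$ if $G$ is $H$-colourable and $G+e$ is not; in this case, we call $e$ a \emph{critical} edge of $G+e$.
When $H = K_q$, the forbidden pairs are exactly the frozen pairs.
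Let $\tau$ now be the least $m$ for which $G_m$ is not $H$-colourable.

If $H$ is bipartite and has an edge, then $\tau$ is the time when the first odd cycle appears.
It is classical~\cite{ErdRen} that whp all components of $G_\tau$ then have $o(n)$ vertices, so there are only $o(n^2)$ forbidden pairs and $o(n)$ critical edges.
If $H$ is nonbipartite but triangle-free, the process can still be stopped by an odd cycle of bounded length.
We show that, for connected $H$, nothing else prevents the jump.

\begin{thm}
  \label{thm:hom}
  Let $H$ be a connected nonbipartite graph whose shortest odd cycle has length $g$.
  For every $\eps > 0$, there is a $\delta > 0$ such that, for all sufficiently large $n$, with probability at least $1-\eps$, one of the following holds:
  \begin{enumerate}[label=(\roman*)]
  \item
    $G_\tau$ contains an odd cycle of length less than $g$;
  \item
    $G_{\tau-1}$ has at least $\delta n^2$ forbidden pairs and $G_\tau$ has at least $\delta n$ critical edges.
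  \end{enumerate}
\end{thm}

The first alternative is void when $H$ contains a triangle.
Its probability is always bounded away from one, since a random graph with $O(n)$ edges has girth at least $g$ with probability $\Omega(1)$.
Among connected graphs $H$, the jump therefore occurs with nonvanishing probability for exactly those for which $H$-colourability is NP-complete by the theorem of Hell and Ne\v{s}et\v{r}il~\cite{HelNes}, namely the nonbipartite ones.

\subsection{Relation to previous works}

The closest rigorous results concern the \emph{spine}, a relaxation of the backbone that Bollob\'as, Borgs, Chayes, Kim, and Wilson~\cite{BBCKW} introduced to show that the transition in random $2$-SAT is continuous.
Istrate, Boettcher, and Percus~\cite{IBP} proved that the number of variables in the spine jumps for a large class of Boolean problems.
Their proof shows that minimal unsatisfiable subformulas are large.
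For colourings, such a statement bounds neither the number of frozen pairs nor the intersection of the minimal obstructions, and $3$-colouring is treated in~\cite{IBP} experimentally.
The word `frozen' is also used for vertices whose colour is fixed within one cluster of colourings~\cite{AchCoj,Mol,ZdeKrz}.
This is a different notion, since our frozen pairs refer to all colourings at once.
Krivelevich, Sudakov, and Vilenchik~\cite{KSV} analysed the satisfiability analogue of $(\tilde G_m)$ at densities far above the threshold and discussed the case of colourings.

Our proof borrows several ideas.
Replacing a local constraint by many random ones goes back to Friedgut~\cite{Fri}, and quantitative forms of this step underlie the recent work on satisfiability thresholds by Carenini~\cite{Car}, OpenAI~\cite{OAI}, and Zakharov~\cite{Zak}.
The potential function of Section~\ref{sec:tolerance} is an analogue of the one used for $3$-SAT in~\cite{OAI}; see also~\cite{BasSkj}.
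The argument of~\cite{OAI} flips the variables of a clause one at a time, which yields independent tests.
All the ways of recolouring a vertex involve the same neighbours, so this independence is not available to us.
We replace it with a sunflower argument in the spirit of~\cite{ALWZ,Ros}, applied to a deep tree.
The branching procedure in Lemma~\ref{lemma:new-vertices} resembles that of Alon and Krivelevich~\cite{AloKri}.
Finally, we pass from forbidden pairs to critical edges by viewing the last edge both as a random non-edge of $G_{m-1}$ and as a random edge of $G_m$.
Hoshen, Samotij, and Zhukovskii~\cite{HSZ} used this exchange to relate the equivalent pairs and the critical edges of maximum cuts, notions due to DeMarco and Kahn~\cite{DeMKah}.

\subsection*{Organisation}

Section~\ref{sec:tolerance} introduces the tolerance of a graph and shows that the process spends little time at colourable graphs of small tolerance.
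Section~\ref{sec:recolouring} shows that, while the tolerance is large, almost every vertex can be recoloured locally.
All results stated above are deduced from these two facts in Section~\ref{sec:hitting}.

\section{Tolerance}
\label{sec:tolerance}

From now on, $H$ is a fixed connected nonbipartite graph with $q$ vertices, called \emph{colours}, and `colouring' means `$H$-colouring'.
We write $\Hom(G)$ for the set of colourings of $G$ and $N_H(a)$ for the neighbourhood of a colour $a$ in $H$.

We will measure how far a graph is from being uncolourable by the number of random vertices to which one new vertex can be joined.
Let $V$ be a finite nonempty set.
For $S \subseteq V(H)^V$, a colour $a$, and $X \subseteq V$, put
\[
  S[a,X] \coloneqq \{\sigma \in S : \sigma(x) \in N_H(a) \text{ for all } x \in X\}.
\]
With $x_1, x_2, \dotsc$ denoting independent, uniformly random elements of $V$, define
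\[
  \rho_a(S) \coloneqq \sum_{k \ge 0} \Pr\big(S[a,\{x_1,\dotsc,x_k\}] \neq \emptyset\big) \in [0,\infty].
\]
The \emph{tolerance} of a graph $G$ is $\rho(G) \coloneqq \max_a \rho_a(\Hom(G))$.
It is positive if and only if $G$ is colourable.
Set
\[
  D \coloneqq 4q\log q
  \qquad\text{and}\qquad
  I \coloneqq \left[\frac{1}{2n}, \frac{D}{n}\right].
\]
We will see that $I$ contains all relevant edge densities.
One step of the process changes the density by about $2/n^2$, so the following proposition bounds the expected number of steps during which the tolerance is positive but small.

\begin{prop}
  \label{prop:occupation}
  There is a constant $C$ such that, for all $K \ge 1$ and all integers $n' \in [n/2,n]$,
  \[
    n^2 \int_I \Pr\big(0 < \rho(G_{n',p}) \le K\big) \, dp \le CK^{q+1}.
  \]
\end{prop}

\subsection*{Organisation}

After recording some basic facts in Section~\ref{sec:basic}, we prove Proposition~\ref{prop:occupation} in Section~\ref{sec:occupation}.
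Section~\ref{sec:steep} contains a counting lemma that is needed in Section~\ref{sec:recolouring}.

\subsection*{Notation}

The binomial random graph is denoted by $\Gnp$.
Constants depend only on $H$, the value of $C$ may change between occurrences, and $n$ is always sufficiently large.
We write $\forb(G)$ and $\crit(G)$ for the sets of forbidden pairs and of critical edges of $G$.
The first is empty when $G$ is not colourable and the second is empty when it is.
For a family $\cA$ of graphs on $[n]$, let
\[
  \nu(\cA) \coloneqq n^2 \int_I \Pr(\Gnp \in \cA) \, dp.
\]
We generate the process by giving the edges of $K_n$ independent weights, uniform in $[0,1]$, and listing them in order of increasing weight.
The weight of $e_m$ is denoted by $p_m$.

\subsection{Basic facts}
\label{sec:basic}

Call a real-valued function $f$ on the subsets of $V$ \emph{slowly decreasing} if it is nonincreasing with respect to inclusion and $f(X) - \Ex f(X \cup \{x\}) \le 1$ for every $X \subseteq V$, where $x$ is a uniformly random element of $V$.

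\begin{fact}
  \label{fact:tolerance}
  Let $S \subseteq V(H)^V$, let $a$ be a colour, and let $x \in V$ be uniformly random.
  \begin{enumerate}[label=(\roman*)]
  \item
    If $S \neq \emptyset$, then $\rho_a(S) = 1 + \Ex \rho_a(S[a,\{x\}])$.
  \item
    For every $J > 0$, the function $X \mapsto \min\{J, \rho_a(S[a,X])\}$ is slowly decreasing.
  \item
    Neither deleting edges nor adding isolated vertices decreases the tolerance of a graph.
  \end{enumerate}
\end{fact}
\begin{proof}
  Conditioning on $x_1$ gives (i).
  The function $\rho_a$ is nondecreasing with respect to inclusion, so the function in (ii) is nonincreasing.
  If $\rho_a(S[a,X])$ is finite, then the required inequality at $X$ follows from (i).
  If it is infinite, then $S[a,V] \neq \emptyset$, because the expected number of samples needed to see all of $V$ is finite.
  In this case, the function is identically $J$.

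  Deleting edges enlarges $\Hom(G)$.
  If isolated vertices are added, then they can be given colours in $N_H(a)$.
  Among $k$ samples from the enlarged vertex set, at most $k$ land in $V(G)$, and these are independent and uniform in $V(G)$.
  Hence no term in the definition of $\rho_a$ decreases.
\end{proof}

\begin{fact}
  \label{fact:steps}
  Let $\cE$ be a set of pairs $(G,e)$, where $G$ is a graph on $[n]$ and $e$ is a non-edge of $G$.
  For every interval $I' \subseteq [0,1)$,
  \[
    \Ex\big|\{m : p_m \in I',\ (G_{m-1},e_m) \in \cE\}\big| = \sum_{e \in K_n} \int_{I'} \Pr\big((\Gnp,e) \in \cE\big) \, \frac{dp}{1-p}.
  \]
  In particular, the expected number of $m$ with $p_m \in I$ and $G_{m-1} \in \cA$ is at most $\nu(\cA)$.
\end{fact}
\begin{proof}
  Given that $e$ has weight $p$, the graph of lighter edges is distributed as $\Gnp$ conditioned on not containing $e$.
  For the last assertion, note that $\binom{n}{2}/(1-p) \le n^2$ on $I$.
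\end{proof}

\subsection{Proof of Proposition~\ref{prop:occupation}}
\label{sec:occupation}

We show that a few new vertices make a graph of small tolerance uncolourable and that, on average, one new vertex does no more harm than a bounded number of new edges.

\begin{lemma}
  \label{lemma:new-vertices}
  There is a constant $C_1$ such that the following holds for all $K \ge 1$ and $p \in I$.
  Let $G$ be a graph with at least $n/2$ vertices and $\rho(G) \le K$.
  Add $M \coloneqq \lceil C_1K^{q+1}\rceil$ new vertices and join each of them to each vertex of $G$ independently with probability $p$.
  Then the resulting graph is colourable with probability at most $1/2$.
\end{lemma}
\begin{proof}
  We may assume that $G$ is colourable.
  For a nonempty $S \subseteq \Hom(G)$ and a colour $a$, let
  \[
    X_a(S) \coloneqq \big\{x \in V(G) : \rho_a(S) - \rho_a(S[a,\{x\}]) \ge 1/2\big\}.
  \]
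  The difference in this definition lies in $[0,K]$ and has average one, by Fact~\ref{fact:tolerance}(i).
  Hence $|X_a(S)| \ge |V(G)|/(2K) \ge n/(4K)$.
  Say that a new vertex \emph{hits} $S$ if it has a neighbour in $X_a(S)$ for every colour $a$.
  By Harris's inequality~\cite{Har}, this has probability at least
  \[
    \big(1-e^{-1/(8K)}\big)^q \ge (16K)^{-q} \eqqcolon \gamma.
  \]

  Let $\ell \coloneqq \lceil 2qK \rceil$.
  For each word $(a_1,\dotsc,a_\ell)$ of colours, run the following procedure.
  Start with $S_0 \coloneqq \Hom(G)$ and examine the new vertices in a fixed order.
  When the examined vertex hits the current set $S_i$, let $x$ be its first neighbour in $X_{a_{i+1}}(S_i)$, in a fixed ordering of $V(G)$, and pass to $S_{i+1} \coloneqq S_i[a_{i+1},\{x\}]$.
  Stop if the current set becomes empty.
  The sum $\sum_a \rho_a(S_i)$ is initially at most $qK$ and falls by at least $1/2$ with each hit, so the set is empty after at most $\ell$ hits.

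  Say that the word \emph{survives} if the set is still nonempty after all $M$ vertices have been examined.
  By the Chernoff bound, if $C_1$ is sufficiently large, a given word survives with probability at most
  \[
    \Pr\big(\Bin(M,\gamma) < \ell\big) \le e^{-\gamma M/8} \le q^{-\ell}/2.
  \]
  Suppose now that the enlarged graph has a colouring $\sigma$.
  Build a word recursively, letting $a_{i+1}$ be the colour under $\sigma$ of the vertex responsible for the $(i+1)$st hit and choosing unused letters arbitrarily.
  The restriction of $\sigma$ to $V(G)$ belongs to every $S_i$, so this word survives.
  A union bound over the $q^\ell$ words completes the proof.
\end{proof}

Let $\Phi_k(p)$ denote the probability that $G_{k,p}$ is colourable.

\begin{lemma}
  \label{lemma:vertex-edge}
  There is a constant $C$ such that $n^2\int_I (\Phi_k(p) - \Phi_{k+1}(p))\,dp \le C$ for all integers $k \in [n/2,2n]$.
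\end{lemma}
\begin{proof}
  Let $b_i$ be the probability that the graph obtained from $G_{k,p}$ by adding a vertex $v$ with a uniformly random set of $i$ neighbours is colourable, and let $B \sim \Bin(k,p)$.
  The sequence $(b_i)$ is nonincreasing and
  \[
    \Phi_k(p) - \Phi_{k+1}(p) = \sum_{i=0}^{k-1} \Pr(B > i)\,(b_i - b_{i+1}).
  \]
  Let $\pi(p)$ be the probability that a given pair is forbidden in $G_{k+1,p}$.
  Considering the pair formed by $v$ and a uniformly random other vertex, we see that
  \[
    \pi(p) = \sum_{i=0}^{k-1} \Pr(B=i)\,\frac{k-i}{k}\,(b_i - b_{i+1}).
  \]
  Since $\Pr(B>i) \le \binom{k}{i+1}p^{i+1} \le (k-i)p(1-p)^{-k}\Pr(B=i)$, we have, for $p \in I$,
  \[
    \Phi_k(p) - \Phi_{k+1}(p) \le kp(1-p)^{-k}\pi(p) \le 2De^{4D}\pi(p).
  \]
  The process on $k+1$ vertices selects a forbidden pair at most once.
  Thus the identity in Fact~\ref{fact:steps}, applied to that process, gives $\binom{k+1}{2}\int_0^1 \pi(p)\,dp \le 1$.
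\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:occupation}]
  Let $M$ be as in Lemma~\ref{lemma:new-vertices}.
  The left-hand side of the asserted inequality never exceeds $Dn$, so we may assume that $M \le n$.
  Viewing $G_{n',p}$ as an induced subgraph of $G_{n'+M,p}$, we obtain from Lemma~\ref{lemma:new-vertices} that
  \[
    \Pr\big(0<\rho(G_{n',p}) \le K\big) \le 2\big(\Phi_{n'}(p) - \Phi_{n'+M}(p)\big).
  \]
  Now sum the bound of Lemma~\ref{lemma:vertex-edge} over $k = n', \dotsc, n'+M-1$.
\end{proof}

\subsection{Steep sequences}
\label{sec:steep}

By Markov's inequality, one random element lowers a slowly decreasing function by $\lambda$ with probability at most $1/\lambda$.
The next lemma says that a drop for which $k$ elements are jointly responsible has probability about $\lambda^{-k}$.
For a sequence $x$, we write $f(x)$ for the value of $f$ on the set of its entries.
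Call $x \in V^k$ \emph{$\lambda$-steep} for $f$ if
\[
  f\big((x_i)_{i \in A}\big) \ge f(x) + \lambda \qquad \text{for every } A \subsetneq [k].
\]

\begin{lemma}
  \label{lemma:steep}
  Let $f$ be a slowly decreasing function with values in $[0,J]$, let $0 < \lambda \le J$, and let $k \ge 1$.
  The proportion of sequences in $V^k$ that are $\lambda$-steep for $f$ is at most
  \[
    \frac{3J}{\lambda}\left(\frac{12k^2}{\lambda}\right)^k.
  \]
\end{lemma}
\begin{proof}
  We may assume that $\lambda \ge 6k^2$, so that $\mu \coloneqq \lfloor \lambda/(6k^2)\rfloor \ge \lambda/(12k^2)$.
  Split the steep sequences into at most $3J/\lambda$ classes according to the value of $\lfloor 2f(x)/\lambda\rfloor$, and let $\cF$ be one class.
  There is a $\theta$ such that $f \le \theta$ on $\cF$ and $f \ge \theta + \lambda/2$ on all proper subsequences of members of $\cF$.
  It suffices to show that $\cF$ has density at most $\mu^{-k}$ in $V^k$.
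  Suppose that it does not.

  For $A \subseteq [k]$ and $z \in V^A$, let $d(z)$ be the proportion of extensions of $z$ to $V^k$ that lie in $\cF$.
  Choose $A$ and $z$ maximising $d(z)\mu^{k-|A|}$.
  The maximum exceeds one, as the choice $A = \emptyset$ shows.
  Hence $A \neq [k]$ and $d(z) > 0$, which implies that $f(z) \ge \theta+\lambda/2$.
  By maximality,
  \begin{equation}
    \label{eq:spread}
    d(z,z') \le \mu^{|A'|}d(z) \qquad\text{for all } A' \subseteq [k]\setminus A \text{ and } z' \in V^{A'}.
  \end{equation}

  Let $h \coloneqq k-|A|$.
  For each of the $h$ coordinates outside $A$, draw $k\mu$ uniformly random samples from $V$, all independently.
  Let $Y$ be the number of ways to select one sample for each such coordinate so as to extend $z$ to a member of $\cF$.
  Then $\Ex Y = (k\mu)^h d(z)$.
  At most $(k\mu)^{2h-|A'|}$ ordered pairs of selections use the same sample in exactly the coordinates of $A'$.
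  By~\eqref{eq:spread}, both selections in such a pair succeed with probability at most $\mu^{|A'|}d(z)^2$.
  Therefore
  \[
    \Ex[Y^2] \le (\Ex Y)^2 \sum_{A' \subseteq [k] \setminus A} k^{-|A'|} \le e\,(\Ex Y)^2,
  \]
  and $\Pr(Y>0) \ge 1/e$ by the Cauchy--Schwarz inequality.

  When $Y>0$, adding all the samples to the entries of $z$ lowers $f$ by at least $\lambda/2$.
  The expected decrease is thus at least $\lambda/(2e)$.
  However, $f$ is slowly decreasing and there are at most $k^2\mu \le \lambda/6 < \lambda/(2e)$ samples, a contradiction.
\end{proof}

\section{Local recolouring}
\label{sec:recolouring}

Since $H$ is connected and nonbipartite, there is an integer $L \ge 1$ such that every two colours, equal or not, are joined in $H$ by a walk of length exactly $L$.
Let $g$ be the length of a shortest odd cycle of $H$ and let $R \coloneqq \lfloor(\log\log n)^2\rfloor$.
Call a graph on $[n]$ \emph{tame} if its maximum degree is at most $\log n$ and no set of at most $10R$ vertices spans more edges than it has vertices.
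In a tame graph, every ball of radius $R$ has at most one edge outside a breadth-first search tree.
Indeed, two such edges, together with the tree paths from their ends to the centre, would violate the second condition.

A rooted forest $\Gamma \subseteq G$ is \emph{free in $G$} if $G$ has a colouring $\varphi$ with the following property: every assignment of colours to the roots of $\Gamma$ extends to a colouring of $G$ that agrees with $\varphi$ outside $V(\Gamma)$.

Let $t \ge 1$ be an integer and put $w \coloneqq (t+1)L$.
Given a graph $G$ on $[n]$ and a vertex $u$, let $V_i$ be the set of vertices at distance exactly $i$ from $u$, and write $V_{\le i} \coloneqq V_0 \cup \dotsb \cup V_i$.
For $j \ge 0$, let $r_j \coloneqq j(w+1)$.
The $j$th \emph{band} around $u$ is
\[
  \Gamma_j \coloneqq G\big[V_{r_j} \cup \dotsb \cup V_{r_j+w}\big].
\]
Let $G^j$ be the graph on $[n]$ obtained from $G$ by deleting all edges with an end at distance less than $r_j$ from $u$, so that $G = G^0 \supseteq G^1 \supseteq \dotsb$.
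The band $\Gamma_j$ is \emph{clean} if it is a (possibly empty) forest in which every component has exactly one vertex in $V_{r_j}$; we take these vertices as the roots.
It is \emph{free} if it is clean and free in $G^j$.
A band that is not clean contains an edge outside the breadth-first search tree.
Hence, in a tame graph, at most one band $\Gamma_j$ with $r_{j+1} \le R$ is not clean.
Finally, $u$ is \emph{$t$-loose} if at least two of the bands $\Gamma_j$ with $r_{j+1} \le R$ are free.

Let $\cX_t(J)$ be the family of tame graphs $G$ on $[n]$ with $\rho(G) \ge J$ in which the vertex $1$ is not $t$-loose.
The aim of this section is to prove that this family is small.

\begin{prop}
  \label{prop:loose}
  There are constants $t_0$ and $C$ such that:
  \begin{enumerate}[label=(\roman*)]
  \item
    $\nu(\cX_{t_0}(J)) \le CJ^{-(q+1)}$ whenever $2 \le J \le n$;
  \item
    $\nu(\cX_t((\log n)^C)) \le n^{-2}$ for some $t = t(n)$.
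  \end{enumerate}
\end{prop}

Loose vertices are relevant for the following reason.

\begin{lemma}
  \label{lemma:loose}
  Let $u$ be a $t$-loose vertex of a tame, colourable graph $G$ and let $v \neq u$.
  The pair $uv$ is not forbidden in $G$ if either
  \begin{enumerate}[label=(\alph*)]
  \item
    $H = K_q$, or
  \item
    the ball of radius $R$ around $u$ in $G$ is a tree and $G+uv$ has no odd cycle of length less than $g$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\Gamma_j$ and $\Gamma_{j'}$, where $j<j'$ and $r_{j'+1} \le R$, be free bands, and let $\varphi$ witness that $\Gamma_j$ is free.
  Every edge of $G$ lies in $G[V_{\le r_j}]$ or in $G^j$.
  Consequently, every colouring of $G[V_{\le r_j}]$ extends to a colouring of $G$ that agrees with $\varphi$ outside $V_{\le r_j+w}$.
  Likewise, every colouring of $G[V_{\le r_{j'}}]$ extends to $G$.

  Suppose first that $v \notin V_{\le r_{j'}}$, so that $v \notin V_{\le r_j+w}$.
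  It is then enough to colour $G[V_{\le r_j}]$ so that $u$ receives a colour adjacent to $\varphi(v)$.
  In case (a), we permute the colours in an arbitrary colouring.
  In case (b), the graph is a tree and the colour of $u$ may be prescribed.

  If $v \in V_{\le r_{j'}}$, then it is enough to colour the connected graph $G[V_{\le r_{j'}}] + uv$.
  In case (a), this graph is a tree with at most two additional edges.
  It has no subgraph of minimum degree three, so it is $3$-colourable.
  In case (b), it has at most one cycle, whose length is even or at least $g$.
  Such a cycle is colourable, and its colouring extends to the trees attached to it.
\end{proof}

\subsection*{Proof outline}

A clean band is attached to the rest of $G^j$ by edges whose outer ends are random.
If some colouring puts all these ends in $N_H(a)$, then we may give the last level of the band the colour $a$ and reach any colours at the roots along walks in $H$.
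When the tolerance is $J$ and the band has bounded size, this fails with probability $O(1/J)$.
That is too weak, because Proposition~\ref{prop:occupation} allows the process to spend $J^{q+1}$ steps at tolerance $J$.

We therefore use a deeper band, whose roots can be recoloured even when up to $2^t-1$ of its bottom subtrees must keep their old colours.
Lemma~\ref{lemma:steep} shows that each exceptional subtree costs a factor of order $1/J$, so the failure probability becomes $O(J^{-2^t})$.
This is done in Section~\ref{sec:forests}.
The resulting bound holds conditionally on $G^{j+1}$, whose tolerance may be much larger than that of $G^j$.
In Section~\ref{sec:proof-loose}, we deal with this by moving outwards until we meet a band across which the tolerance is at most squared.

\subsection{Recolouring forests}
\label{sec:forests}

The \emph{depth} of a vertex in a rooted forest is its distance from the root of its component.

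\begin{lemma}
  \label{lemma:tree}
  Let $t \ge 0$, let $\varphi$ be a colouring of a rooted tree $T$, and let $Z$ be a set of fewer than $2^t$ vertices of $T$, each of depth at least $tL$.
  For every colour $c$, some colouring of $T$ gives the root colour $c$ and agrees with $\varphi$ on $Z$.
\end{lemma}
\begin{proof}
  We use induction on $t$.
  If $Z = \emptyset$, and in particular if $t=0$, then we colour $T$ greedily from the root.
  Otherwise, let $v_0$ be the root and, for $i<L$, let $v_{i+1}$ be a child of $v_i$ whose subtree contains the most elements of $Z$.
  Colour $v_0,\dotsc,v_L$ along a walk of length $L$ from $c$ to $\varphi(v_L)$, and use $\varphi$ on the subtree of $v_L$.

  Every remaining vertex lies in the subtree of a child $y \neq v_{i+1}$ of some $v_i$ with $i<L$.
  This subtree contains at most $|Z|/2 < 2^{t-1}$ elements of $Z$, each at distance at least $(t-1)L$ from $y$.
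  Give $y$ a colour adjacent to that of $v_i$ and apply the inductive hypothesis.
\end{proof}

The next lemma is the central step of the proof.

\begin{lemma}
  \label{lemma:free}
  Let $t \ge 1$ and $w = (t+1)L$.
  Fix a set $U \subseteq [n]$, a graph $F$ on $[n]$ with no edge meeting $U$, and a rooted forest $\Gamma$ with $V(\Gamma) \subseteq U$ and all depths at most $w$.
  Fix also vertices $y_1,\dotsc,y_N$ of $\Gamma$ of depth $w$, not necessarily distinct, where $|U|+N \le n/2$.
  Choose $x_1,\dotsc,x_N \in [n]\setminus U$ uniformly at random, subject to the pairs $y_ix_i$ being distinct, and let
  \[
    G \coloneqq F \cup \Gamma \cup \{y_ix_i : i \in [N]\}.
  \]
  Then, for every $J \ge 1$,
  \[
    \Pr\big(\rho(G) \ge J \text{ and $\Gamma$ is not free in $G$}\big) \le q\left(\frac{1200N^5}{J}\right)^{2^t}.
  \]
\end{lemma}
\begin{proof}
  If $N=0$, then $\Gamma$ is a union of components of $G$ and is free whenever $G$ is colourable.
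  We may thus assume that $N \ge 1$ and $J \ge 1200N^5$.
  Fix a colour $a$.
  We bound the probability that $\rho_a(\Hom(G)) \ge J$ and $\Gamma$ is not free.

  Let $z_i$ be the ancestor of $y_i$ at depth $tL$.
  For $W \subseteq [N]$, let $\cl(W)$ be the set of all $i$ such that $z_i = z_{i'}$ for some $i' \in W$.
  For $B \subseteq [N]$, define
  \[
    S_B \coloneqq \Hom\big(F \cup \Gamma \cup \{y_ix_i : i \in B\}\big)
    \quad\text{and}\quad
    f_B(X) \coloneqq \min\big\{J, \rho_a(S_B[a,X])\big\}.
  \]
  The function $f_B$ is slowly decreasing on the subsets of $[n]$ and is determined by $(x_i)_{i \in B}$.

  \begin{claim}
    \label{claim:empty}
    If $\Gamma$ is not free in $G$ and $B = \cl(W)$ for some $W$ with $|W|<2^t$, then $S_B[a,\{x_i : i \notin B\}]$ is empty.
  \end{claim}
  \begin{proof}
    Suppose that $\varphi$ belongs to this set and prescribe arbitrary colours at the roots.
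    The set $Z \coloneqq \{z_i : i \in B\}$ has fewer than $2^t$ elements.
    By Lemma~\ref{lemma:tree}, applied to each component, the prescribed colours extend to a colouring of the vertices of $\Gamma$ of depth at most $tL$ that agrees with $\varphi$ on $Z$.
    Use $\varphi$ on the descendants of $Z$ and outside $V(\Gamma)$.
    For every other vertex $z$ of depth $tL$, take a walk $c_0,\dotsc,c_L$ in $H$ from the colour of $z$ to $a$, and give colour $c_h$ to all descendants of $z$ of depth $tL+h$.

    This colours $F \cup \Gamma$ properly.
    If $i \in B$, then both $y_i$ and $x_i$ are coloured as in $\varphi \in S_B$.
    If $i \notin B$, then $z_i \notin Z$, so $y_i$ has colour $a$, while $\varphi(x_i) \in N_H(a)$.
    We have obtained a colouring of $G$.
    As the colours of the roots were arbitrary and the restriction of this colouring to $[n] \setminus V(\Gamma)$ does not depend on them, $\Gamma$ is free.
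  \end{proof}

  Suppose that $\rho_a(\Hom(G)) \ge J$ and $\Gamma$ is not free, and let $\lambda \coloneqq J/(2N)$.
  We construct disjoint nonempty sets $W_1, W_2, \dotsc \subseteq [N]$ until their total size is at least $2^t$.
  Given $W_1,\dotsc,W_{h-1}$ of smaller total size, put $B_h \coloneqq \cl(W_1 \cup \dotsb \cup W_{h-1})$ and let $W_h$ minimise
  \[
    f_{B_h}(\{x_i : i \in W\}) + \lambda|W|
  \]
  over all $W \subseteq [N] \setminus B_h$.
  At $W = \emptyset$, this expression equals $J$, because $S_{B_h} \supseteq \Hom(G)$.
  At $W = [N]\setminus B_h$, it is at most $J/2$, by Claim~\ref{claim:empty}.
  Hence $W_h \neq \emptyset$, and minimality shows that
  \begin{equation}
    \label{eq:steep}
    (x_i)_{i \in W_h} \text{ is $\lambda$-steep for } f_{B_h}.
  \end{equation}

  Now fix a sequence $(W_h)$ of nonempty sets with $W_h \cap B_h = \emptyset$ for all $h$.
  The vertices $(x_i)_{i \in B_h}$ determine $f_{B_h}$, as well as whether~\eqref{eq:steep} holds for the earlier indices.
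  Conditionally on any of the $x_i$, each further one is uniform on a set of at least $n/2$ vertices.
  By Lemma~\ref{lemma:steep}, the conditional probability of~\eqref{eq:steep} given $(x_i)_{i \in B_h}$ is therefore at most
  \[
    2^{|W_h|} \cdot 6N\left(\frac{24N^3}{J}\right)^{|W_h|} \le \left(\frac{288N^4}{J}\right)^{|W_h|}.
  \]
  There are at most $2^{k-1}N^k$ sequences $(W_h)$ of total size $k$.
  The probability in question is thus at most
  \[
    \frac12\sum_{k \ge 2^t}\left(\frac{576N^5}{J}\right)^k \le \left(\frac{576N^5}{J}\right)^{2^t}.
  \]
  Summing over the $q$ colours $a$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loose}}
\label{sec:proof-loose}

All bands in this subsection are taken around the vertex $1$.
We first combine Lemma~\ref{lemma:free} with Proposition~\ref{prop:occupation}.
Let $\cB(t,j,J,K)$ be the family of tame graphs $G$ on $[n]$ for which $\Gamma_j$ is clean but not free,
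\[
  \rho(G^j) \ge J,
  \qquad\text{and}\qquad
  \min\{n,\rho(G^{j+1})\} \le K.
\]

\begin{lemma}
  \label{lemma:band}
  There is a constant $\Lambda \ge 1$ such that, for all $J, K \ge 1$ and all integers $t \ge 1$ and $j \ge 0$ with $r_{j+1} \le R$,
  \[
    \nu\big(\cB(t,j,J,K)\big) \le K^{q+1}\left(\frac{\Lambda^{t(j+1)}}{J}\right)^{2^t}.
  \]
\end{lemma}
\begin{proof}
  Write $s \coloneqq 2^t$ and $r \coloneqq r_{j+1}$, and let $G \sim \Gnp$ with $p \in I$.
  Let $U \coloneqq V_{\le r-1}$, let $N$ be the number of edges leaving $U$, and let $Q \coloneqq |U|+N$.
  If $G$ is tame, then $Q \le 2(\log n)^{R} \le n/2$.

  Condition on $U$, on $G[U]$, and on the number of neighbours that each vertex of $V_{r-1}$ has outside $U$.
  The sets of these neighbours are then independent, uniformly random subsets of $[n] \setminus U$ of the given sizes.
  The graph $G-U$ is independent of them and distributed as $G_{n-|U|,p}$.
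  If $\Gamma_j$ is clean and $Q \le n/2$, then, after conditioning also on $G-U$, Lemma~\ref{lemma:free} applies to $G^j$ with $\Gamma = \Gamma_j$ and $F = G^{j+1}$.
  Further, $G \in \cB(t,j,J,K)$ implies that $0 < \min\{n,\rho(G-U)\} \le K$, by Fact~\ref{fact:tolerance}(iii).
  Writing $\psi_k(p) \coloneqq \Pr(0<\min\{n,\rho(G_{n-k,p})\} \le K)$, we obtain
  \begin{equation}
    \label{eq:band}
    \begin{split}
      \Pr\big(G \in \cB(t,j,J,K)\big)
      & \le q\left(\frac{1200}{J}\right)^s \sum_{1 \le k \le n/2} \Ex\big[N^{5s}\mathbf{1}_{|U|=k}\big]\,\psi_k(p) \\
      & \le q\left(\frac{1200}{J}\right)^s \Ex\big[Q^{7s}\big] \sum_{1 \le k \le n/2} \frac{\psi_k(p)}{k^2}.
    \end{split}
  \end{equation}

  We bound the moments of $Q$ uniformly in $p \in I$.
  Let $N_0 \coloneqq 1$ and let $N_i$ be the number of edges between $V_{i-1}$ and $V_i$, so that $|V_i| \le N_i$ and $Q \le N_0+\dotsb+N_r$.
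  Given $N_i$, the variable $N_{i+1}$ is stochastically dominated by $\Bin(nN_i,D/n)$.
  Hence $\Ex e^{\theta N_{i+1}} \le \Ex e^{2D\theta N_i}$ for all $\theta \in [0,1]$, and, by induction, $\Ex \exp(N_i/(2D)^i) \le e$.
  It follows that $\Ex[N_i^h] \le e \cdot h! \cdot (2D)^{ih}$ for every positive integer $h$, and Minkowski's inequality yields
  \[
    \Ex\big[Q^{7s}\big] \le \big(40s(2D)^r\big)^{7s}.
  \]

  Finally, $n^2\int_I\psi_k(p)\,dp \le CK^{q+1}$ for all $k \le n/2$.
  This is Proposition~\ref{prop:occupation} when $K<n$, and it is trivial otherwise.
  The lemma follows by integrating~\eqref{eq:band}, since $s = 2^t$ and $r \le 3Lt(j+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loose}]
  For (i), let $t = t_0$ be the least integer with $2^t \ge 3(q+1)$ and let $j^* \coloneqq \lceil\log_2\log_2 n\rceil+3$.
  Note that $r_{j^*} \le R$.
  Suppose that $G \in \cX_t(J)$ and put $\xi_j \coloneqq \min\{n,\rho(G^j)\}$, so that $J \le \xi_0 \le \xi_1 \le \dotsb \le n$.
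  Call an index $j<j^*$ \emph{slow} if $\Gamma_j$ is clean and $\xi_{j+1} \le \xi_j^2$.

  Let $j \le j^*$ and suppose that at most one index below $j$ is slow.
  As at most one of the bands $\Gamma_0,\dotsc,\Gamma_{j-1}$ is not clean, at least $j-2$ indices $i<j$ satisfy $\xi_{i+1}>\xi_i^2$.
  Hence
  \begin{equation}
    \label{eq:growth}
    \xi_j \ge J_j \coloneqq J^{2^{\max\{0,j-2\}}}.
  \end{equation}
  Since $J_{j^*}>n$, there are at least two slow indices.
  The vertex $1$ is not $t$-loose, so one of the first two slow indices, say $j$, has a band that is not free.
  This $j$ satisfies~\eqref{eq:growth}.
  Choosing $i \ge 0$ with $2^iJ_j \le \xi_j<2^{i+1}J_j$, we find that $G \in \cB(t,j,2^iJ_j,4^{i+1}J_j^2)$.
  By Lemma~\ref{lemma:band} and the choice of $t$,
  \[
    \nu(\cX_t(J)) \le 4^{q+1}\sum_{j \ge 0}\sum_{i \ge 0} \Lambda^{t2^t(j+1)}\,(2^iJ_j)^{-(q+1)} \le CJ^{-(q+1)}.
  \]
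  The last inequality holds because $J_j/J \ge 2^{2^{j-2}-1}$ for $j \ge 2$, whereas the power of $\Lambda$ grows only exponentially in $j$.

  For (ii), let $t \coloneqq \lceil\log_2((q+4)\log n)\rceil$ and $J \coloneqq e\Lambda^{3t}$.
  Then $J \le (\log n)^C$ for a suitable $C$, and $r_3 \le R$.
  If $G \in \cX_t(J)$, then at least two of $\Gamma_0,\Gamma_1,\Gamma_2$ are clean and at most one is free.
  Thus $G \in \cB(t,j,J,n)$ for some $j \le 2$, and Lemma~\ref{lemma:band} gives $\nu(\cX_t(J)) \le 3n^{q+1}e^{-2^t} \le n^{-2}$.
\end{proof}

\section{The hitting time}
\label{sec:hitting}

Let $\cC$ be the event that $G_\tau$ contains an odd cycle of length less than $g$.
Theorem~\ref{thm:hom} is an immediate consequence of the following quantitative statement.

\begin{thm}
  \label{thm:quantitative}
  There is a constant $C$ such that, for every fixed $\delta \in (0,1)$,
  \begin{align}
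    \label{eq:forb}
    \Pr\big(\cC^c \wedge |\forb(G_{\tau-1})| \le \delta n^2\big) & \le C\delta^{1/2}+o(1), \\
    \label{eq:crit}
    \Pr\big(\cC^c \wedge |\crit(G_\tau)| \le \delta n\big) & \le C\delta^{1/4}+o(1).
  \end{align}
\end{thm}

We prove~\eqref{eq:forb} and~\eqref{eq:crit} in turn, and then specialise to $H=K_q$.

\subsection{Preliminaries}

Let $\cT$ be the event that:
\begin{itemize}
\item
  the edges of weight at most $D/n$ form a tame graph that is not colourable;
\item
  fewer than $n/3$ edges have weight less than $1/(2n)$;
\item
  every component of $G_{\lceil 0.45n\rceil}$ contains at most one cycle.
\end{itemize}
This event holds whp.
Indeed, the expected number of proper $q$-colourings of $G_{n,D/n}$ is at most $q^n(1-D/n)^{n^2/(2q)-n/2} = o(1)$, and every $H$-colouring is a proper $q$-colouring.
The expected number of sets that violate tameness is at most $\sum_{k \le 10R}n^k(k^2D/n)^{k+1} = o(1)$.
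The remaining assertions are standard, see~\cite{ErdRen}.

A graph with at most one cycle in each component and no odd cycle of length less than $g$ is colourable.
Therefore, on the event $\cT \wedge \cC^c$, we have $\tau>0.45n$ and
\begin{equation}
  \label{eq:range}
  G_\tau \text{ is tame} \qquad\text{and}\qquad p_m \in I \text{ for all } m \in [\tau-n/10,\tau].
\end{equation}
Note also that every spanning subgraph of a tame graph is tame.

\subsection{Forbidden pairs}

\begin{proof}[Proof of~\eqref{eq:forb}]
  Suppose that $\cT \wedge \cC^c$ holds and write $e_\tau = uv$.
  We claim that the ball of radius $R$ in $G_{\tau-1}$ around one of $u$ and $v$ is a tree.
  Otherwise, each of them lies in a connected subgraph of $G_{\tau-1}$ that has at most $2R+1$ vertices and contains a cycle.
  The union of these two subgraphs has at least as many edges as vertices, and adding $uv$ to it contradicts the tameness of $G_\tau$.
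  Since $uv$ is forbidden in $G_{\tau-1}$, Lemma~\ref{lemma:loose}(b) now shows that some end of $e_\tau$ is not $t_0$-loose in $G_{\tau-1}$.

  Let $J \coloneqq 2\delta^{-1/(2q+2)}$.
  Apply Fact~\ref{fact:steps} to the set of pairs $(G,e)$ such that $G$ is tame, $\rho(G) \ge J$, and some end of $e$ is not $t_0$-loose in $G$.
  By symmetry and Proposition~\ref{prop:loose}(i),
  \[
    \Pr\big(\cT \wedge \cC^c \wedge \rho(G_{\tau-1}) \ge J\big) \le 2\nu(\cX_{t_0}(J)) \le CJ^{-(q+1)}.
  \]
  Next, apply Fact~\ref{fact:steps} to the set of pairs $(G,e)$ such that $0<\rho(G) \le J$, $e \in \forb(G)$, and $|\forb(G)| \le \delta n^2$.
  Each $G$ occurs in at most $\delta n^2$ such pairs, so Proposition~\ref{prop:occupation} gives
  \[
    \Pr\big(\cT \wedge \cC^c \wedge \rho(G_{\tau-1}) \le J \wedge |\forb(G_{\tau-1})| \le \delta n^2\big) \le C\delta J^{q+1}.
  \]
  Both bounds are $O(\delta^{1/2})$.
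\end{proof}

\subsection{Critical edges}

By~\eqref{eq:forb}, the edge $e_\tau$ is unlikely to remain critical for long.
As it is a uniformly random critical edge of $G_\tau$, the number of critical edges must fall quickly after time $\tau$.
We show that this is improbable if that number is small to begin with.

\begin{proof}[Proof of~\eqref{eq:crit}]
  Let $c_m \coloneqq |\crit(G_m)|$, with the convention that $G_m = K_n$ for $m>\binom{n}{2}$.
  We have $c_m=0$ for $m<\tau$ and $\crit(G_{m+1}) \subseteq \crit(G_m)$ for $m \ge \tau$.
  Moreover, $\tau=m$ if and only if $e_m \in \crit(G_m)$.
  Conditionally on $G_m,G_{m+1},\dotsc$, the edge $e_m$ is uniformly distributed among the $m$ edges of $G_m$.
  Hence, for every positive integer $j$,
  \[
    \Pr\big(\tau \ge n/3 \wedge c_\tau \le \delta n \wedge c_{\tau+j} \le c_\tau/2\big)
    = \Ex\sum_{n/3 \le m \le \binom{n}{2}} \frac{c_m}{m}\,\mathbf{1}_{c_m \le \delta n}\,\mathbf{1}_{c_{m+j} \le c_m/2}.
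  \]
  If $m<m'$ both give nonzero terms and $m \equiv m' \pmod j$, then $c_{m'} \le c_{m+j} \le c_m/2$.
  The values $c_m$ that contribute within one residue class therefore add up to at most $2\delta n$, and the displayed probability is at most $6j\delta$.

  On the other hand, conditionally on $\tau$ and $G_\tau,G_{\tau+1},\dotsc$, which determine $\cC$, the edge $e_\tau$ is uniformly distributed in $\crit(G_\tau)$.
  Thus
  \[
    \Pr\big(\cC^c \wedge c_{\tau+j}>c_\tau/2\big) \le 2\,\Pr\big(\cC^c \wedge e_\tau \in \crit(G_{\tau+j})\big).
  \]
  If $e_\tau \in \crit(G_{\tau+j})$, then none of $e_{\tau+1},\dotsc,e_{\tau+j}$ is forbidden in $G_{\tau-1}$.
  Fix $\gamma \in (0,1)$ and condition on $e_1,\dotsc,e_\tau$.
  If $|\forb(G_{\tau-1})|>\gamma n^2$, then at least $\gamma\binom{n}{2}$ of these pairs are not edges of $G_\tau$, so the next $j$ edges avoid them with probability at most $(1-\gamma)^j \le 1/(\gamma j)$.
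  Using~\eqref{eq:forb} with $\gamma$ in place of $\delta$, and recalling that $\tau \ge n/3$ on $\cT \wedge \cC^c$, we conclude that
  \[
    \Pr\big(\cC^c \wedge c_\tau \le \delta n\big) \le 6j\delta + 2C\gamma^{1/2} + \frac{2}{\gamma j} + o(1).
  \]
  It remains to take $\gamma \coloneqq \delta^{1/2}$ and $j \coloneqq \lceil\delta^{-3/4}\rceil$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:before} and Corollary~\ref{cor:development}}

Let $H=K_q$, so that the event $\cC$ is empty.
Denote by $y(G)$ the number of vertices of $G$ that belong to frozen pairs.

\begin{lemma}
  \label{lemma:before}
  For all integers $t \ge 1$ and $1 \le j \le n/10$ and all reals $J \ge 1$ and $\beta>0$,
  \[
    \Pr\big(\cT \wedge y(G_{\tau-j}) \ge \beta n\big) \le \frac{CJ^{q+1}}{j} + \frac{\nu(\cX_t(J))}{\beta}.
  \]
\end{lemma}
\begin{proof}
  If $\cT$ holds and $\rho(G_{\tau-j}) \le J$, then, by~\eqref{eq:range}, each of the $j$ integers $m \in (\tau-j,\tau]$ satisfies $p_m \in I$ and $0<\rho(G_{m-1}) \le J$.
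  By Fact~\ref{fact:steps}, Proposition~\ref{prop:occupation}, and Markov's inequality, this has probability at most $CJ^{q+1}/j$.

  Let $\cA$ be the family of tame graphs with tolerance at least $J$ in which at least $\beta n$ vertices are not $t$-loose.
  By symmetry and Markov's inequality, $\nu(\cA) \le \nu(\cX_t(J))/\beta$.
  If $\cT$ holds, $\rho(G_{\tau-j}) \ge J$, and $y(G_{\tau-j}) \ge \beta n$, then $G_{\tau-j} \in \cA$, by Lemma~\ref{lemma:loose}(a), and $p_{\tau-j+1} \in I$.
  By Fact~\ref{fact:steps}, this has probability at most $\nu(\cA)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:before}]
  Apply Lemma~\ref{lemma:before} with $t=t_0$ and $J=2j^{1/(2q+2)}$.
  By Proposition~\ref{prop:loose}(i), for all $\beta \in (0,1]$,
  \begin{equation}
    \label{eq:before}
    \Pr\big(\cT \wedge y(G_{\tau-j}) \ge \beta n\big) \le \frac{C}{\beta\sqrt{j}}.
  \end{equation}
  Taking $\beta = j^{-1/4}$ proves (i).
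  For (ii), let $t$ and $J = (\log n)^{O(1)}$ be as in Proposition~\ref{prop:loose}(ii) and let $\beta = 1/n$.
  The bound in Lemma~\ref{lemma:before} then tends to zero whenever $j \ge J^{q+1}\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:quantitative}, there is a $\delta_0 \in (0,1)$ such that, with probability at least $1-\eps/2$, the graph $G_{\tau-1}$ has at least $\delta_0n^2$ frozen pairs and $G_\tau$ has at least $\delta_0n$ critical edges.
  By~\eqref{eq:before}, there is a $j \ge 2$, independent of $n$, such that $y(G_{\tau-j}) \le \delta_0n/2$ with probability at least $1-\eps/2$.
  Suppose that all these events occur and let $\delta \coloneqq \delta_0/j$.
  Then (iii) holds.

  If every frozen class has at most $k$ vertices, then there are at most $kn/2$ frozen pairs.
  Hence some frozen class of $G_{\tau-1}$ has at least $2\delta_0n$ vertices, which gives (i).
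  It follows that $G_{\tau-1}$ has at most $n-2\delta_0n+1$ frozen classes, whereas $G_{\tau-j}$ has at least $n-\delta_0n/2$.
  One of the $j-1$ intermediate steps therefore lowers the number of classes by at least $\delta_0n/j$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:development}]
  We have $\tilde G_m = G_m$ for $m<\tau$ and $\tilde G_m \supseteq G_{\tau-1}$ for $m \ge \tau$.
  A frozen pair of a graph remains frozen in each of its $q$-colourable supergraphs.
  Since $\tau/m_q \to 1$ in probability and $m_q = \Theta(n)$, the first assertion follows from Theorem~\ref{thm:before}(ii).
  For the second, choose $\delta$ so that $C\delta^{1/2} \le 1/3$ in~\eqref{eq:forb} and let $\eta \coloneqq \delta/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AchCoj}
D.~Achlioptas and A.~Coja-Oghlan.
\newblock Algorithmic barriers from phase transitions.
\newblock In {\em Proc. 49th IEEE Symposium on Foundations of Computer Science}, pages 793--802, 2008.

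\bibitem{AchFri}
D.~Achlioptas and E.~Friedgut.
\newblock A sharp threshold for $k$-colorability.
\newblock {\em Random Structures Algorithms}, 14:63--70, 1999.

\bibitem{AloKri}
N.~Alon and M.~Krivelevich.
\newblock Testing $k$-colorability.
\newblock {\em SIAM J. Discrete Math.}, 15:211--227, 2002.

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
\newblock Improved bounds for the sunflower lemma.
\newblock {\em Ann. of Math. (2)}, 194:795--815, 2021.

\bibitem{BasSkj}
A.~Basse-O'Connor and M.~Skj{\o}tt.
\newblock Degrees of freedom for critical random 2-SAT.
\newblock arXiv:2505.15940.

\bibitem{BoePer}
S.~Boettcher and A.~G. Percus.
\newblock Extremal optimization at the phase transition of the three-coloring problem.
\newblock {\em Phys. Rev. E}, 69:066703, 2004.

\bibitem{BBCKW}
B.~Bollob\'as, C.~Borgs, J.~T. Chayes, J.~H. Kim, and D.~B. Wilson.
\newblock The scaling window of the 2-SAT transition.
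\newblock {\em Random Structures Algorithms}, 18:201--256, 2001.

\bibitem{Car}
G.~Carenini.
\newblock A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture.
\newblock Electronic Colloquium on Computational Complexity, Report TR26-229, 2026.

\bibitem{CulGen}
J.~Culberson and I.~Gent.
\newblock Frozen development in graph coloring.
\newblock {\em Theoret. Comput. Sci.}, 265:227--264, 2001.

\bibitem{DeMKah}
B.~DeMarco and J.~Kahn.
\newblock Tur\'an's theorem for random graphs.
\newblock arXiv:1501.01340.

\bibitem{ErdRen}
P.~Erd\H{o}s and A.~R\'enyi.
\newblock On the evolution of random graphs.
\newblock {\em Publ. Math. Inst. Hungar. Acad. Sci.}, 5:17--61, 1960.

\bibitem{Fri}
E.~Friedgut.
\newblock Sharp thresholds of graph properties, and the $k$-SAT problem (with an appendix by J.~Bourgain).
\newblock {\em J. Amer. Math. Soc.}, 12:1017--1054, 1999.

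\bibitem{Har}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation process.
\newblock {\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{HelNes}
P.~Hell and J.~Ne\v{s}et\v{r}il.
\newblock On the complexity of $H$-coloring.
\newblock {\em J. Combin. Theory Ser. B}, 48:92--110, 1990.

\bibitem{HSZ}
I.~Hoshen, W.~Samotij, and M.~Zhukovskii.
\newblock Stability of large cuts in random graphs.
\newblock arXiv preprint, 2024.

\bibitem{IBP}
G.~Istrate, S.~Boettcher, and A.~G. Percus.
\newblock Spines of random constraint satisfaction problems: definition and connection with computational complexity.
\newblock {\em Ann. Math. Artif. Intell.}, 44:353--372, 2005.

\bibitem{KSV}
M.~Krivelevich, B.~Sudakov, and D.~Vilenchik.
\newblock On the random satisfiable process.
\newblock {\em Combin. Probab. Comput.}, 18:775--801, 2009.

\bibitem{Mol}
M.~Molloy.
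\newblock The freezing threshold for $k$-colourings of a random graph.
\newblock In {\em Proc. 44th ACM Symposium on Theory of Computing}, pages 921--930, 2012.

\bibitem{MZKST}
R.~Monasson, R.~Zecchina, S.~Kirkpatrick, B.~Selman, and L.~Troyansky.
\newblock Determining computational complexity from characteristic `phase transitions'.
\newblock {\em Nature}, 400:133--137, 1999.

\bibitem{OAI}
OpenAI.
\newblock Linear variance of the random 3-SAT hitting time.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Ros}
B.~Rossman.
\newblock The monotone complexity of $k$-clique on random graphs.
\newblock {\em SIAM J. Comput.}, 43:256--279, 2014.

\bibitem{Wil}
D.~B. Wilson.
\newblock On the critical exponents of random $k$-SAT.
\newblock {\em Random Structures Algorithms}, 21:182--195, 2002.

\bibitem{Zak}
P.~Zakharov.
\newblock Threshold existence for random NAE-$k$-SAT and random hypergraph $2$-colourability.
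\newblock arXiv:2611.01338.

\bibitem{ZdeKrz}
L.~Zdeborov\'a and F.~Krzakala.
\newblock Phase transitions in the coloring of random graphs.
\newblock {\em Phys. Rev. E}, 76:031131, 2007.

\end{thebibliography}

\end{document}
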